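\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BX}{\mathbb{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}

\title{One Convex Program for Sparse Linear Regression\\ with Outlier Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lasso can fail when Gaussian covariates satisfy even one approximate linear relation. Kelner, Koehler, Meka and Rohatgi proved that $t$-sparse regression is nevertheless tractable if the covariance is known and has few outlier eigenvalues. Their proof isolates a set of troublesome coordinates, establishes a slow rate for a Lasso that leaves them unpenalized, and then boosts the rate by repeating the construction on fresh samples.

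We give a short proof in which the estimator is a single convex program. Its penalty is built from $2t$ disjoint volumetric spanners of the bottom eigenspace. Once this penalty is in place, the usual analysis of the square-root Lasso gives the fast rate directly. The resulting bound is also stronger: each small eigenvalue costs $O(t)$ samples instead of $t^{O(t)}$, and the factor lost to boosting disappears.
\end{abstract}

\section{Introduction}

In sparse linear regression with Gaussian design, one observes $m$ independent pairs $(X_i,y_i)$ with
\[X_i\sim N(0,\Sigma),\qquad y_i=\langle X_i,v^*\rangle+\xi_i,\qquad \xi_i\sim N(0,\sigma^2)\ \text{independent of }X_i,\]
where the unknown $v^*\in\RR^n$ has at most $t$ nonzero entries. In matrix form, $y=\BX v^*+\xi$. An estimate $\hat v$ is judged by its \emph{excess risk} $\norm{\hat v-v^*}_\Sigma^2$, where $\norm{h}_\Sigma^2:=h^\top\Sigma h$.

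Exhaustive search over supports has excess risk $O(\sigma^2t\log(n)/m)$ for every $\Sigma$. The Lasso matches this rate in polynomial time when the condition number of $\Sigma$ is bounded \cite{BRT09,RWY10}, but one small eigenvalue can ruin it \cite[Theorem~6.5]{KKMR21}.

\subsection{Covariances with few outlier eigenvalues}

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\Sigma$, which may be singular. Set aside the $d_\ell$ smallest and the $d_h$ largest, and let
\[\kappa:=\lambda_{n-d_h}/\lambda_{d_\ell+1}\]
be the condition number of what remains. We assume $n\ge2$, $1\le t\le n$, $d_\ell+d_h<n$ and $\lambda_{d_\ell+1}>0$, so that $1\le\kappa<\infty$.\footnote{Nothing is lost. If $\lambda_{d_\ell+1}=0$ the bounds are vacuous. If $n=1$ or $d_\ell+d_h\ge n$, ordinary least squares already meets the bound of \cite[Theorem~C.3]{KKMR23}, which is the detailed form of the theorem discussed here.}

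The main theorem of Kelner, Koehler, Meka and Rohatgi \cite[Theorem~1.1]{KKMR23} provides, for known $\Sigma$ and any integer $L\ge1$, a polynomial-time estimator such that
\begin{equation}\label{eq:kkmr}
\norm{\hat v-v^*}_\Sigma^2\le O\Big(\frac{\sigma^2n_{\rm eff}L}{m}\Big)+2^{-L}\norm{v^*}_\Sigma^2,
\qquad n_{\rm eff}:=t\kappa\log(nL/\delta)+t^{O(t)}d_\ell+d_h,
\end{equation}
with probability at least $1-\delta$, provided $m\ge\Omega(n_{\rm eff}L)$.

\paragraph{Main result.} We give a short proof of the following stronger statement.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\sigma>0$ and $\delta\in(0,1)$, and put
\[N:=t\kappa\log(n/\delta)+td_\ell+d_h.\]
Algorithm~\ref{alg:main} takes $\Sigma,t,d_\ell,\delta$ and the samples as input, and runs in time $\poly(n,m)$. If $m\ge CN$, then with probability at least $1-\delta$ its output satisfies
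\[\norm{\hat v-v^*}_\Sigma^2\le \frac{C\sigma^2N}{m}+2^{-m}\norm{v^*}_\Sigma^2.\]
\end{theorem}

Since $N=O(n_{\rm eff})$, and the sample requirement for \eqref{eq:kkmr} gives $m\ge L$, this implies \eqref{eq:kkmr} for every $L$. The last term in our bound is present only because a convex program is solved to finite accuracy. Time is counted in operations on real numbers, with eigendecomposition as a polynomial-time primitive. As in \cite[Theorem~C.3]{KKMR23}, it depends on $m$ as well as $n$, since the samples must be read.

The same argument also improves the companion result \cite[Theorem~1.2]{KKMR23}, which moves the dependence on $d_\ell$ into the running time. It removes a term $t^2\log t$ from the sample size and a factor $t^{O(t^2)}$ from the time.

\begin{theorem}\label{thm:alt}
In the same setting, put $N':=t\kappa\log(n/\delta)+d_h$. There is an estimator, computable from the same input in time $(17d_\ell+1)^t\poly(n,m)$, which for $m\ge CN'$ satisfies with probability at least $1-\delta$
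\[\norm{\hat v-v^*}_\Sigma^2\le \frac{C\sigma^2N'}{m}+2^{-m/4}\norm{v^*}_\Sigma^2.\]
\end{theorem}

\paragraph{Discussion \& limitations.} The proof of \eqref{eq:kkmr} in \cite{KKMR23} has three stages. An induction grows a set of $t^{O(t)}d_\ell$ coordinates that captures all sparse dependencies (Lemmas~2.4, 2.5 and~2.7 there). A generalization bound for regularized programs then gives a slow rate for a Lasso that does not penalize this set (Lemma~F.7 and Theorem~C.2). Finally, the current estimate is appended as a new covariate and both stages are rerun, $L$ times, on fresh samples (Theorem~C.3).

Here one inequality about the penalty, Lemma~\ref{lem:penalty}, reduces the problem to the argument used for well-conditioned designs. We need no induction on supports, slow rate, boosting or sample splitting. The only results quoted without proof are standard Gaussian tail bounds, Gordon's inequality and the ellipsoid method.

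Like \cite{KKMR23}, we require $\Sigma$ to be known. We have not optimized the exponent in the running time, and we do not claim that efficient algorithms need $td_\ell$ samples.

\paragraph{Pseudocode.} Algorithm~\ref{alg:main} describes the estimator. It does not need to know $\sigma$ or $d_h$.

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Square-root Lasso with a spanner penalty}\label{alg:main}
\KwIn{$\Sigma$, $t$, $d_\ell$, $\delta$, and samples $(\BX,y)$}
Choose $d_h\in\{0,\dots,n-d_\ell-1\}$ to minimize $N$\;
$V\gets$ the span of the bottom $d_\ell$ eigenvectors of $\Sigma$;\quad $S\gets\emptyset$\;
\For{$j=1,\dots,2t$}{
 $B_j,(c_{ij})_i\gets$ the output of Lemma~\ref{lem:spanner} for the subspace $\{u_{S^c}:u\in V\}$\;
 $S\gets S\cup B_j$\;
}
Define $\Phi$ by \eqref{eq:phi}, and set $\mu\gets\sqrt{8\lambda_{n-d_h}\log(6n/\delta)}$\;
\Return a vector $\hat v$ that minimizes $\norm{\BX v-y}_2+\mu\Phi(v)$ to within $\eta:=2^{-m}\norm{y}_2$\;
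\end{algorithm}

\subsection{Organization}

Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:additional} records a structural by-product, and Section~\ref{sec:related} discusses earlier work. Appendix~\ref{app:prelim} states the standard tools, and Appendix~\ref{app:alt} proves Theorem~\ref{thm:alt}.

\section{Proof techniques}\label{sec:proof}

We first identify the property that a penalty should have, then construct such a penalty, and finally bound the risk. We write $v_B$ for the restriction of $v$ to $B\subseteq[n]$. A maximum over the empty set is $0$.

\subsection{What makes a good penalty}

If $\lambda_1>0$, then every $t$-sparse $v$ and every $h\in\RR^n$ satisfy
\[\norm{v}_1-\norm{v+h}_1\le 2\norm{h_{\supp(v)}}_1-\norm{h}_1\le 2\sqrt{t/\lambda_1}\,\norm{h}_\Sigma-\norm{h}_1.\]
This is where the classical analysis of the Lasso uses a lower bound on the spectrum. Our key lemma gives nearly the same inequality, for a different penalty, with $\lambda_{d+1}$ in place of $\lambda_1$.

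\begin{lemma}\label{lem:penalty}
Given $\Sigma$, $t$ and $d$ with $\lambda_{d+1}>0$, one can construct in time $\poly(n)$ a set $S\subseteq[n]$ with $|S|\le6td$ and a seminorm $\Phi$ such that, for every $t$-sparse $v$ and every $h\in\RR^n$,
\begin{equation}\label{eq:key}
\Phi(v)-\Phi(v+h)\le4\sqrt{t/\lambda_{d+1}}\,\norm{h}_\Sigma-\norm{h_{S^c}}_1.
\end{equation}
\end{lemma}

\paragraph{Intuition.} Suppose that $d=1$ and $\ker\Sigma$ is spanned by $u=(1,\frac13,\frac19,\dots)$. The penalty $\norm{v_{S^c}}_1$ used in \cite{KKMR23} violates \eqref{eq:key} for every $S\ne[n]$: take $h=-u$ and $v=u_ie_i$, where $i$ is the first index outside $S$. Whatever coordinates are exempted, one of the others carries most of the penalty of $u$.

Instead, give each coordinate $i\le 2t$ the weight $u_{2t+1}/u_i$. The $2t$ largest contributions to the penalty of $u$ are now equal, so no $t$ coordinates carry more than half of it. For general $d$ we do the same thing, with $2t$ blocks of $O(d)$ coordinates in place of $2t$ single coordinates.

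\subsection{Constructing a good penalty from disjoint spanners}

Each block will be a \emph{volumetric spanner} \cite{HK16}: a small set of coordinates from which the other coordinates of any vector in a given subspace can be stably recovered. The next lemma, and the local search that proves it, are due to Bhaskara, Mahabadi and Vakilian \cite{BMV23}. We include a proof.

\begin{lemma}\label{lem:spanner}
Let $U\subseteq[n]$, and let $W\subseteq\RR^U$ be a subspace of dimension at most $d$. In time $\poly(n)$ one can find $B\subseteq U$ with $|B|\le3d$, and vectors $c_i\in\RR^B$ with $\norm{c_i}_2\le1$, such that $u_i=\langle c_i,u_B\rangle$ for all $u\in W$ and $i\in U\setminus B$.
\end{lemma}

\begin{proof}
If $W=\{0\}$ take $B=\emptyset$, and if $|U|\le3d$ take $B=U$. Otherwise let $(a_i)_{i\in U}$ be the rows of a matrix whose columns are an orthonormal basis of $W$. Put $M_B:=\sum_{i\in B}a_ia_i^\top$, so that $\det M_B\le\det M_U=1$. When $M_B$ is invertible, put $\tau_i:=a_i^\top M_B^{-1}a_i$. Inserting $i$ into $B$ multiplies $\det M_B$ by $1+\tau_i$, and deleting $i$ multiplies it by $1-\tau_i$. Since $\sum_{i\in B}\tau_i=\tr(M_B^{-1}M_B)\le d$, whenever $|B|>3d$ some deletion retains at least $2/3$ of the determinant.

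Start from $B=U$ and make such deletions until $|B|=3d$. Then $\det M_B\ge(2/3)^n$. Next, while some $i\in U\setminus B$ has $\tau_i>1$, insert it and make one such deletion. Each round multiplies the determinant by at least $4/3$, so there are at most $2n$ rounds. At the end let $c_i:=(a_k^\top M_B^{-1}a_i)_{k\in B}$. Then $\sum_{k\in B}(c_i)_ka_k=a_i$, which is the required identity, and $\norm{c_i}_2^2=\tau_i\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:penalty}]
Let $V$ be the span of the bottom $d$ eigenvectors of $\Sigma$. For $j=1,\dots,2t$, apply Lemma~\ref{lem:spanner} to the restriction of $V$ to $[n]\setminus(B_1\cup\dots\cup B_{j-1})$, obtaining a block $B_j$ and vectors $c_{ij}$. Let $S:=B_1\cup\dots\cup B_{2t}$ and
\begin{equation}\label{eq:phi}
\Phi(v):=\sum_{i\notin S}|v_i|+\sum_{j=1}^{2t}\max_{i\notin S}|\langle c_{ij},v_{B_j}\rangle|.
\end{equation}
Write this as $\Phi=\sum_G\phi_G$, with one term for each \emph{group} $G$, where the groups are the singletons outside $S$ and the $2t$ blocks. The groups are disjoint, and each $\phi_G$ is a seminorm with $\phi_G(x)\le\norm{x_G}_2$.

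Decompose $h=u+z$ with $u\in V$ and $z\perp V$, so that $\norm{z}_2\le\norm{h}_\Sigma/\sqrt{\lambda_{d+1}}$. Put $\gamma:=\norm{u_{S^c}}_\infty$. Every block recovers $u_{S^c}$ exactly, so $\phi_{B_j}(u)=\gamma$ for all $j$. For singletons, $\phi_G(u)\le\gamma$. Hence
\[\phi_G(h)\le\gamma+\norm{z_G}_2\ \text{ for every group},\qquad \phi_{B_j}(h)\ge\gamma-\norm{z_{B_j}}_2\ \text{ for every block}.\]
Let $\mathcal T$ be the family of at most $t$ groups that meet $\supp(v)$. The difference $\phi_G(v)-\phi_G(v+h)$ is at most $\phi_G(h)$ for $G\in\mathcal T$, and it equals $-\phi_G(h)$ for all other groups. Summing and using Cauchy--Schwarz,
\begin{align*}
\Phi(v)-\Phi(v+h)&\le2\sum_{G\in\mathcal T}\phi_G(h)-\sum_{j=1}^{2t}\phi_{B_j}(h)-\norm{h_{S^c}}_1\\
&\le2\big(t\gamma+\sqrt t\,\norm{z}_2\big)-\big(2t\gamma-\sqrt{2t}\,\norm{z}_2\big)-\norm{h_{S^c}}_1.
\end{align*}
The terms involving $\gamma$ cancel, and \eqref{eq:key} follows.
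\end{proof}

\subsection{From the penalty to the fast rate}\label{sec:rate}

What remains is the usual cone argument for the square-root Lasso \cite{BRT09,BCW11}. As in \cite{KKMR23}, the coordinates in $S$ and the large eigenvalues are paid for by their dimension.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm's choice of $d_h$ can only decrease $N$, so we work with that choice. Take $S$ and $\Phi$ from Lemma~\ref{lem:penalty} with $d=d_\ell$. The running time follows from that lemma and the ellipsoid method (Appendix~\ref{app:opt}). Put
\[s:=\sqrt{2\log(6n/\delta)},\qquad \mu=2s\sqrt{\lambda_{n-d_h}},\qquad p:=6td_\ell+d_h,\qquad \rho:=8s\sqrt{t\kappa}+\sqrt p.\]
Then $\rho\ge4\mu\sqrt{t/\lambda_{d_\ell+1}}$ and $\rho\ge\sqrt p+s$. Also $\rho^2=O(N)$, so we may assume $m\ge144\rho^2$.

\medskip\noindent\textbf{The good event.}
Let $\Pi$ be the orthogonal projection onto the span of the top $d_h$ eigenvectors of $\Sigma$ and the vectors $\Sigma^{1/2}e_i$, $i\in S$. Its rank is at most $p$. The vectors $b_i:=(I-\Pi)\Sigma^{1/2}e_i$ vanish for $i\in S$. They have length at most $\sqrt{\lambda_{n-d_h}}$, because $I-\Pi$ annihilates the top eigenvectors. Since $\Sigma^{1/2}h=\Pi\Sigma^{1/2}h+\sum_{i\notin S}h_ib_i$, all $g,h\in\RR^n$ satisfy
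\begin{equation}\label{eq:split}
\langle g,\Sigma^{1/2}h\rangle\le\norm{\Pi g}_2\norm{h}_\Sigma+\max_i|\langle g,b_i\rangle|\cdot\norm{h_{S^c}}_1.
\end{equation}
By \eqref{eq:split} and Fact~\ref{fact:gauss}(a), the set
\[K:=\{\Sigma^{1/2}h:\ \norm{h}_\Sigma=1,\ \mu\norm{h_{S^c}}_1\le6\rho\}\]
has Gaussian width at most $\sqrt p+(\mu/2)(6\rho/\mu)\le4\rho$.

Write $\BX=Z\Sigma^{1/2}$, where $Z$ has independent $N(0,1)$ entries and is independent of $\xi$. Then $g:=Z^\top\xi/\norm{\xi}_2$ has law $N(0,I_n)$. By Fact~\ref{fact:gauss} and Gordon's inequality (Theorem~\ref{thm:gordon}), the following all hold, except with probability at most $(2n+4)e^{-s^2/2}\le\delta$:
\begin{enumerate}[label=(\roman*)]
\item $\norm{\Pi g}_2\le\rho$ and $\max_i|\langle g,b_i\rangle|\le\mu/2$;
\item $\norm{Zx}_2\ge\sqrt{m-1}-4\rho-s\ge\sqrt m/2$ for all $x\in K$;
\item $\norm{\xi}_2\le2\sigma\sqrt m$ and $\norm{y}_2^2\le4m(\sigma^2+\norm{v^*}_\Sigma^2)$.
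\end{enumerate}

\noindent\textbf{The error bound.}
Assume (i)--(iii), and let $h:=\hat v-v^*$ and $r:=\norm{h}_\Sigma$. If $\rho r\le\eta=2^{-m}\norm{y}_2$, then (iii) and $\rho\ge2$ give $r^2\le2^{-m}(\sigma^2+\norm{v^*}_\Sigma^2)$, which suffices. So suppose $\rho r>\eta$. Comparing the objective at $\hat v$ and at $v^*$, and applying \eqref{eq:key},
\begin{equation}\label{eq:basic}
\norm{\xi-\BX h}_2-\norm{\xi}_2\le\eta+\mu\big(\Phi(v^*)-\Phi(\hat v)\big)\le2\rho r-\mu\norm{h_{S^c}}_1.
\end{equation}
On the other hand, Cauchy--Schwarz, \eqref{eq:split} and (i) give
\begin{equation}\label{eq:noise}
\norm{\xi}_2-\norm{\xi-\BX h}_2\le\frac{\langle\xi,\BX h\rangle}{\norm{\xi}_2}=\langle g,\Sigma^{1/2}h\rangle\le\rho r+\frac\mu2\norm{h_{S^c}}_1.
\end{equation}
Adding the two inequalities yields $\mu\norm{h_{S^c}}_1\le6\rho r$. Thus $\Sigma^{1/2}h/r\in K$, so $\norm{\BX h}_2\ge r\sqrt m/2$ by (ii). Moreover, \eqref{eq:noise} now gives $\langle\xi,\BX h\rangle\le4\rho r\norm{\xi}_2$. Squaring the bound $\norm{\xi-\BX h}_2\le\norm{\xi}_2+2\rho r$ from \eqref{eq:basic}, we obtain
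\[\frac{mr^2}{4}\le\norm{\BX h}_2^2\le2\langle\xi,\BX h\rangle+4\rho r\norm{\xi}_2+4\rho^2r^2\le24\sigma\sqrt m\,\rho r+\frac{mr^2}{36}.\]
Therefore $r\le108\sigma\rho/\sqrt m$, and so $r^2=O(\sigma^2N/m)$.
\end{proof}

\section{Additional results}\label{sec:additional}

The structural lemma of \cite[Lemma~2.4]{KKMR23} finds at most $(7t)^{2t+1}d$ coordinates outside which every sparse vector is controlled by its $\Sigma$-norm. We did not need this statement, but our construction gives it with the optimal number of coordinates, up to a constant factor.

\begin{corollary}
The set $S$ constructed in Lemma~\ref{lem:penalty}, of size at most $6td$, satisfies $\norm{v_{S^c}}_2^2\le2\norm{v}_\Sigma^2/\lambda_{d+1}$ for every $t$-sparse $v$. For every $n>td$ there is a $\Sigma$ for which any set with this property has size at least $td$.
\end{corollary}

\begin{proof}
Write $v=u+z$ with $u\in V$ and $z\perp V$. At least $t$ blocks avoid $\supp(v)$, and on these $u=-z$. Assign a different such block $B_{j(i)}$ to each $i\in\supp(v)\setminus S$. Then $|v_i|\le|z_i|+|u_i|\le|z_i|+\norm{z_{B_{j(i)}}}_2$. Squaring and summing gives $\norm{v_{S^c}}_2^2\le2\norm{z}_2^2\le2\norm{v}_\Sigma^2/\lambda_{d+1}$.

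For the lower bound, let $\Sigma$ be the orthogonal projection whose kernel is spanned by the indicator vectors of $d$ disjoint sets of size $t$. Each of these vectors must vanish outside $S$.
\end{proof}

\section{Related work}\label{sec:related}

\paragraph{Outlier eigenvalues.} The problem comes from \cite{KKMR23}, as does the idea of using the bottom eigenspace to select a few coordinates for special treatment. Handling the top eigenspace separately, as in \eqref{eq:split}, is the covariance splitting of \cite{ZKSS21,KKMR23}.

The closest later work is the rescaled Lasso of Kelner, Koehler, Meka and Rohatgi \cite{KKMR24}. It already avoids boosting by giving coordinates small weights, which it finds by solving a sequence of convex programs, and it does not need to know $\Sigma$. For $d_\ell=d_h=d$, however, its guarantee requires order $(t^4\kappa+t^2d)\log(n/\delta)$ samples, a positive-definite $\Sigma$, and time $\poly(n,\log(\lambda_n/\lambda_1))$. It therefore does not imply \eqref{eq:kkmr}, where $\kappa\log n$ is multiplied only by $t$. In a different direction, Chandrasekaran, Meka and Stavropoulos \cite{CMS25} treat general designs when the support of $v^*$ is random.

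\paragraph{Spanners and reweighting.} Volumetric spanners were introduced for bandit optimization \cite{HK16}, and Lemma~\ref{lem:spanner} is from \cite{BMV23}. Extracting several disjoint representative subsets, so that a few bad elements cannot touch them all, is a known device for robust coresets \cite{AHY08}. Bundles of disjoint graph spanners play a related role in sparsification \cite{Kou14}. Cohen et al.\ \cite{CLMMPS15} showed, by a limiting procedure, that reweighting $d/\alpha$ coordinates can bring all leverage scores of a $d$-dimensional subspace down to $\alpha$. That result suggested to us that $O(td)$ coordinates should suffice. The contribution of the present paper is the explicit penalty \eqref{eq:phi} and the cancellation that proves \eqref{eq:key}.

\paragraph{Analysis of the Lasso.} Our estimator is a square-root Lasso \cite{BCW11} with a group penalty \cite{YL06}. Inequality \eqref{eq:key} is a variant of the robust null space property \cite[Chapter~4]{FR13}. Section~\ref{sec:rate} follows the standard pattern of \cite{BRT09,BCW11}, with Gordon's inequality supplying the restricted eigenvalue bound as in \cite{RWY10}.

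\appendix

\section{Preliminaries}\label{app:prelim}

\subsection{Gaussian estimates}

\begin{fact}[see e.g.\ {\cite[Chapter~8]{FR13}}]\label{fact:gauss}
Let $g\sim N(0,I_n)$ and $s\ge0$.
\begin{enumerate}[label=(\alph*)]
\item If $b_1,\dots,b_n$ have length at most $\beta$, then $\Pr[|\langle g,b_i\rangle|>s\beta]\le2e^{-s^2/2}$ for each $i$, and $\EE\max_i|\langle g,b_i\rangle|\le\beta\sqrt{2\log(2n)}$.
\item If $\Pi$ is an orthogonal projection of rank $p$, then $\EE\norm{\Pi g}_2\le\sqrt p$, and each of the events $\norm{\Pi g}_2>\sqrt p+s$ and $\norm{\Pi g}_2<\sqrt p-1-s$ has probability at most $e^{-s^2/2}$.
\end{enumerate}
\end{fact}

\begin{theorem}[Gordon \cite{Gor88}; see {\cite[Section~3]{Tro14}}]\label{thm:gordon}
Let $K$ be a subset of the unit sphere in $\RR^n$ whose Gaussian width $\EE_{g\sim N(0,I_n)}\sup_{x\in K}\langle g,x\rangle$ is at most $w$. Let $Z\in\RR^{m\times n}$ have independent $N(0,1)$ entries, and let $s\ge0$. With probability at least $1-e^{-s^2/2}$, every $x\in K$ satisfies $\norm{Zx}_2\ge\sqrt{m-1}-w-s$.
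\end{theorem}

\subsection{Solving the convex program}\label{app:opt}

The ellipsoid method minimizes a convex $\beta$-Lipschitz function over a ball of radius $R$ in $\RR^k$, to additive error $\eta$, using $\poly(k,\log(\beta R/\eta))$ arithmetic operations and evaluations of the function and a subgradient \cite[Section~2.2]{Bub15}. We check that the conditioning of $\Sigma$ does not enter.

The objective of Algorithm~\ref{alg:main} has the form $\nu(Av-b)$. Here $Av\in\RR^D$ lists $\BX v$ followed by the numbers $\mu v_i$ and $\mu\langle c_{ij},v_{B_j}\rangle$ from \eqref{eq:phi}, so $D\le m+(2t+1)n$, and $b=(y,0)$. The norm $\nu$ is a sum of $\ell_2$, $\ell_1$ and $\ell_\infty$ norms over a partition of the coordinates, so $\norm{x}_\infty\le\nu(x)\le\norm{x}_1$.

Minimize $\nu(x-b)$ over the range of $A$, using an orthonormal basis of that range. This function is $\sqrt D$-Lipschitz. Any minimizer has $\nu(x)\le2\nu(b)$, and hence $\norm{x}_2\le2\sqrt D\norm{y}_2$. For $\eta=2^{-m}\norm{y}_2$ we get $\beta R/\eta=2^{m+1}D$, so the cost is $\poly(n,m)$. Finally, solve the linear system $A\hat v=x$.

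\section{An alternative algorithm (proof of Theorem~\ref{thm:alt})}\label{app:alt}

As in \cite[Appendix~C.1]{KKMR23}, we guess the part of the support that lies in $S$ and choose among the guesses on held-out data.

For each $T\subseteq S$ of size $\min(t,|S|)$, run Algorithm~\ref{alg:main} on the first $\lceil m/2\rceil$ samples, with $\delta/2$ in place of $\delta$ and with the constraint $v_{S\setminus T}=0$. Since $|S|\le6td_\ell$, the number $q$ of candidates is at most $(17d_\ell+1)^t$. Also $q\le n^t$.

Fix one such $T$ that contains $\supp(v^*)\cap S$. Then $v^*$ is feasible, and the error $h_0$ of this candidate vanishes on $S\setminus T$. In Section~\ref{sec:rate}, replace $S$ by $T$ in the definition of $\Pi$, and restrict \eqref{eq:split} and the definition of $K$ to vectors $h$ that vanish on $S\setminus T$. The proof then applies unchanged with $p=t+d_h$. With probability at least $1-\delta/2$, it gives
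\[\norm{h_0}_\Sigma^2\le O(\sigma^2N'/m)+2^{-m/2}\norm{v^*}_\Sigma^2.\]

Let $y'=\BX'v^*+\xi'$ be the remaining $m'=\lfloor m/2\rfloor$ samples, and return the candidate $v$ that minimizes $\norm{\BX'v-y'}_2$. Put $a:=\sqrt{2\log(8q/\delta)}$. Then $a^2=O(N')$, so we may assume $\sqrt{m'}\ge2(1+a)$. Condition on the first half of the data. By Fact~\ref{fact:gauss} and a union bound, with probability at least $1-\delta/2$ the error $h$ of every candidate satisfies
\[\tfrac12\sqrt{m'}\norm{h}_\Sigma\le\norm{\BX'h}_2\le2\sqrt{m'}\norm{h}_\Sigma,\qquad|\langle\xi',\BX'h\rangle|\le\sigma a\norm{\BX'h}_2.\]
For the error $h$ of the selected candidate,
\[\norm{\BX'h}_2^2-\norm{\BX'h_0}_2^2\le2\langle\xi',\BX'h-\BX'h_0\rangle\le2\sigma a\big(\norm{\BX'h}_2+\norm{\BX'h_0}_2\big).\]
Hence $\norm{\BX'h}_2\le\norm{\BX'h_0}_2+2\sigma a$, and so $\norm{h}_\Sigma\le4\norm{h_0}_\Sigma+4\sigma a/\sqrt{m'}$. Squaring, and using $32\cdot2^{-m/2}\le2^{-m/4}$ for $m\ge20$, proves Theorem~\ref{thm:alt}. \qed

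\end{document}
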